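\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\LC}{\mathcal L_{\mathcal C}}
\newcommand{\IC}{I_{\mathcal C}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Universal Gr\"obner Bases of Line Multiview Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The line multiview ideal consists of the polynomial relations among the images of a line in $\PP^3$ under $m$ pinhole cameras. For generic cameras it is known to be generated by minors in three views. We pass from generators to Gr\"obner bases for all monomial orders. For generic cameras we show that a universal Gr\"obner basis is determined by subsets of $N$ views, where $N$ does not depend on $m$. The constant $N$ is at least $16$, although six views suffice for reverse lexicographic orders. Genericity cannot be dropped: for every non-collinear set of centers there are cameras and a monomial order that require all $m$ views.
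\end{abstract}

\section{Introduction and Main Results}

Let $\mathcal C=(C_1,\dots,C_m)$ be an arrangement of \emph{pinhole cameras}, that is, of complex $3\times4$ matrices of rank $3$. We assume that $m\ge4$ and that the \emph{centers} $c_i=\ker C_i\in\PP^3$ are pairwise different. Camera $i$ sends the line through $a,b\in\PP^3$ to the image line with equation $\ell_i=(C_ia)\times(C_ib)$. Together the cameras give a rational map from the Grassmannian $\GG$ of lines to $(\PP^2)^m$. The closure $\LC$ of its image is the \emph{line multiview variety}. We study its ideal
\[
I=I(\LC)\subset R=\CC[\ell_{k,i}\mid 1\le k\le3,\ 1\le i\le m].
\]
This ideal is $\mathbb Z^m$-graded, and a \emph{form} will mean a multihomogeneous polynomial. A form \emph{involves} camera $i$ if it has positive degree in $\ell_i$.

The variety $\LC$ was introduced in \cite{BRST}. Breiding, Duff, Gustafsson, Rydell and Shehu \cite[Theorem 1.1]{BDGRS} proved that, if no four centers are collinear, then $I$ equals the ideal $\IC$ of $3\times3$ minors of
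\[
M(\ell)=\begin{bmatrix}C_1^T\ell_1&\cdots&C_m^T\ell_m\end{bmatrix}.
\]
For generic translational cameras and one graded reverse lexicographic (GRevLex) order, they showed with computer assistance that the elements of a Gr\"obner basis involve at most five cameras \cite[Theorem 1.2]{BDGRS}. They left the case of arbitrary orders as an open problem.

The model for that problem is the multiview ideal of points. For generic cameras it has a universal Gr\"obner basis whose elements involve at most four views \cite{AST}; see \cite{DKT} for another proof and \cite{CDG} for arbitrary linear cameras. Those results rest on squarefree initial ideals. For lines the initial ideals need not be squarefree, which reflects the fact that four general lines have two transversals.

Let $\mathcal U_{\mathcal C}$ be the union of the reduced Gr\"obner bases of $I$ over all monomial orders. It is a finite universal Gr\"obner basis \cite[Chapter 1]{Stu}. For $\sigma\subset[m]$, let $\mathcal C_\sigma$ be the subarrangement indexed by $\sigma$. Our main result says that one fixed number of cameras determines $\mathcal U_{\mathcal C}$ for every $m$.

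\begin{theorem}\label{thm:generic}
There are absolute constants $N$ and $D$ with the following property. For every $m$ and every $\mathcal C$ in a nonempty Zariski open subset of $(\CC^{3\times4})^m$, each element of $\mathcal U_{\mathcal C}$ involves at most $N$ cameras and has degree at most $D$. In particular, for $m\ge N$,
\[
\mathcal U_{\mathcal C}=\bigcup_{\sigma\in\binom{[m]}{N}}\mathcal U_{\mathcal C_\sigma}.
\]
Any such constants satisfy $N\ge16$ and $D\ge20$.
\end{theorem}

The proof is in Section~\ref{sec:generic}. Bounds of this kind are known for toric ideals of higher Lawrence configurations \cite{SS}, and for symmetric chains of ideals under a fixed compatible order \cite{HS}. Here the ideal is not toric, and the order may vary arbitrarily with $m$.

One would like such a bound for all cameras, or at least whenever no four centers are collinear. This is false, and it fails for every set of centers that does not lie on one line.

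\begin{theorem}\label{thm:special}
Let $c_1,\dots,c_m\in\PP^3$ be distinct points.
\begin{enumerate}
\item If they are not all collinear, there is an arrangement $\mathcal C$ with these centers such that some element of $\mathcal U_{\mathcal C}$ involves all $m$ cameras.
\item If they are all collinear, then for every arrangement with these centers each element of $\mathcal U_{\mathcal C}$ involves at most five cameras.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:special}. The second part is a short consequence of \cite{CDG}. For reverse lexicographic orders we obtain the exact number of views, for all centers covered by \cite[Theorem 1.1]{BDGRS}.

\begin{theorem}\label{thm:revlex}
Suppose that no four centers are collinear, and choose general coordinates in each image plane. For the GRevLex order given by any ordering of the $3m$ variables, each element of the reduced Gr\"obner basis of $I$ involves at most six cameras. If $m\ge6$, some ordering requires six. Five suffice for the ordering $\ell_{1,1}>\dots>\ell_{1,m}>\ell_{2,1}>\dots>\ell_{3,m}$.
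\end{theorem}

Section~\ref{sec:revlex} proves this by listing the standard monomials. Both it and Section~\ref{sec:generic} use a monomial basis of $R/I$ constructed in Section~\ref{sec:basis}. No proof relies on a computer.

Two questions remain open. We do not determine the least $N$, and the upper bound that our proof gives is very large. Also, translational cameras are not generic in the sense of Theorem~\ref{thm:generic}. For them the theorem applies after a general change of image coordinates, when the centers are generic.

\section{The Line Multiview Ideal in General Position}\label{sec:basis}

In this section we find a monomial basis of $R/I$ and some rules for rewriting monomials. Given a monomial order, we call the coordinates of $\ell_i$ by the names $x_i,y_i,z_i$, chosen so that $x_i>y_i>z_i$.

\subsection{General Position}

Let $B$ be the homogeneous coordinate ring of the Pl\"ucker quadric $\GG\subset\PP^5$. The camera map sends $x_i,y_i,z_i$ to linear forms $X_i,Y_i,Z_i\in B_1$, and a form lies in $I$ if and only if its image in $B$ is zero. The form $Z_i$ vanishes on the lines that meet a certain line through $c_i$. We denote that line by $Z_i$ too, and similarly for $X_i$ and $Y_i$. The span $V_i=\langle X_i,Y_i,Z_i\rangle$ depends only on $c_i$, and choosing image coordinates amounts to choosing a basis of $V_i$.

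For distinct indices, consider the systems of equations on $\GG$ given by
\begin{equation}\label{eq:systems}
(Z_i,Z_j,Z_k,Z_l),\qquad (Y_i,Z_i,Z_j,Z_k),\qquad (Y_i,Z_i,Y_j,Z_j).
\end{equation}
A solution is \emph{good} if it is simple and none of the other $3m-4$ forms $X_p,Y_p,Z_p$ vanishes at it.

\begin{definition}
The arrangement is in \emph{general position} if the following hold for every way of naming the coordinates.
\begin{itemize}
\item[(G1)] The lines $Z_i$ are pairwise skew, and any six of the forms $Z_i$ are linearly independent.
\item[(G2)] Each system in \eqref{eq:systems} has a good solution.
\item[(G3)] Each system $(Z_i,Z_j,Z_k,Z_l)$ has two good solutions, and $Y_p/Z_p$ takes different values at them for all $p\notin\{i,j,k,l\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:gp}
If no four centers are collinear, then general image coordinates put the arrangement in general position.
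\end{lemma}

\begin{proof}
General lines through distinct points are skew. The lines $Z_i,Z_j,Z_k$ lie on a smooth quadric, which a general line through $c_l$ meets in two points. Hence the first system has two simple solutions, and they are skew lines. Suppose that one of them contains a center $c_p$. Projection from $c_p$ then maps at least three of the four lines to concurrent lines. These are general lines through the images of their centers, so the three images coincide and four centers are collinear. Thus the solutions contain no center, and general further lines through the centers miss them. Being skew, the two solutions have different images under each camera. This gives (G3).

In the other two systems, $Y_i$ and $Z_i$ span a general plane $H$ through $c_i$, and the last two lines meet $H$ in two general points. The line joining these points is a solution containing no center. Near it, $Y_i=Z_i=0$ defines the reduced plane of lines in $H$, on which the last two forms are independent. Hence it is good.

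Finally, five of the forms $Z_i$ have no common zero on $\GG$, so they define a single point of $\PP^5\setminus\GG$. The common zeros of $V_p$ lie on $\GG$, so a general $Z_p\in V_p$ does not vanish at that point.
\end{proof}

We assume general position until the end of Section~\ref{sec:generic}. For $T\subset[m]$ put
\[
\GG_T=\{L\in\GG\mid Z_t(L)=0\text{ for all }t\in T\}.
\]
This is an irreducible quadric if $|T|\le3$ and a pair of points if $|T|=4$. In these cases its ideal in $B$ is $\langle Z_t\mid t\in T\rangle$, and no other form $X_p,Y_p,Z_p$ vanishes on one of its components. If $|T|\ge5$, then $\GG_T$ is empty and $\langle Z_t\mid t\in T\rangle$ contains $B_e$ for all $e\ge2$.

A \emph{$T$-relation} is a form that is linear in $(x_t,y_t)$ and free of $z_t$ for each $t\in T$, and that vanishes on $\GG_T$. Its image in $B$ thus lies in $\langle Z_t\mid t\in T\rangle$. The $\emptyset$-relations are the forms in $I$.

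\subsection{A Monomial Basis}

Within a fixed multidegree $d$ we usually set all $z_i=1$. Thus $x_i$ and $y_i$ stand for $x_i/z_i$ and $y_i/z_i$, and we compare them by extending the order to Laurent monomials. Put $u_i=x_i/y_i$, so that $y_i>1$ and $u_i>1$. Every monomial can be written as
\[
\nu=y^\gamma u^\delta\qquad\text{with }0\le\delta\le\gamma\le d .
\]
We call $\gamma$ the \emph{profile} of $\nu$, and the cameras in $\supp\gamma$ \emph{active}. We write $\nu\preceq\mu$ if $\mu/\nu$ is a monomial in the $y_i$ and $u_i$. This implies $\nu\le\mu$. The word ``divisible'' always refers to monomials of $R$.

A monomial is \emph{basic} if it contains at most four of the $2m$ variables $y_i,u_i$. For $\gamma\ne0$ we put
\[
e_\gamma=y^\gamma\cdot\min\{u_i\mid i\in\supp\gamma\}.
\]
This is the second smallest monomial of profile $\gamma$. \emph{The letter $\beta$ always denotes a profile with exactly four active cameras.}

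\begin{lemma}\label{lem:basic}
If a basic monomial $\nu$ occurs in a $T$-relation $F$, then so does a non-basic monomial $\mu\succeq\nu$. In particular, $\ini(F)$ is not basic.
\end{lemma}

\begin{proof}
Add variables $y_i$ to the variables of $\nu$ to obtain a set $W$ of four variables. Replacing $y_i$ by $Z_i$ and $u_i$ by $Y_i$ turns $W$ into a system \eqref{eq:systems}. Let $L$ be a good solution. Local coordinates at $L$ are $Y_i/X_i=u_i^{-1}$ and $Z_i/X_i=u_i^{-1}y_i^{-1}$ for $u_i\in W$, together with $y_j^{-1}$ for the remaining $y_j\in W$. The variables outside $W$ are regular at $L$. So every monomial expands as its $W$-part times a power series in the $w^{-1}$, $w\in W$.

All cameras of $T$ are active in $\nu$. The expansion of $F/\prod_{t\in T}y_t$ vanishes when we put $y_t^{-1}=0$ for $t\in T$. Hence the coefficient of $\nu$ in the expansion of $F$ is zero. Some other monomial $\mu$ of $F$ must contribute to that coefficient, and this forces $\mu\succeq\nu$. Repeat until $\mu$ is not basic.
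\end{proof}

If $|T|=4$ and $t\in T$, the two lines of $\GG_T$ are skew, so they span different planes with $Z_t$. Therefore
\begin{equation}\label{eq:sep}
\text{each $u_t$ with $t\in T$, and each $y_p$ with $p\notin T$, separates the two points of $\GG_T$.}
\end{equation}

\begin{proposition}\label{prop:basis}
The basic monomials of profile at most $d$ and the monomials $e_\beta$ with $\beta\le d$ form a basis of $(R/I)_d$.
\end{proposition}

\begin{proof}
Suppose that a nontrivial combination of these monomials lies in $I$. By Lemma~\ref{lem:basic} it contains some $e_\beta=u_iy^\beta$, and we take $\beta$ maximal. By the same lemma, the only other monomial of profile $\ge\beta$ that can occur is $y^\beta$. Expand at the two points of $\GG_{\supp\beta}$ and take the coefficient of $y^\beta$. This shows that $u_i$ has the same value at both points, against \eqref{eq:sep}. So the monomials are independent.

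Let $\bar R=R/(\IC+\langle z_1,\dots,z_m\rangle)$. Since $\IC\subset I$, we have $\dim(R/I)_d\le\sum_{\gamma\le d}\dim\bar R_\gamma$. It suffices to bound $\dim\bar R_\gamma$ by the number of listed monomials of profile $\gamma$. Put $T=\supp\gamma$. If $|T|\le2$, all monomials are listed. For $|T|=3$, $|T|=4$ and $|T|\ge5$ the numbers are $|\gamma|+1$, $2$ and $0$.

Say $1,2,3\in T$. When $z_t=0$, column $t$ of $M(\ell)$ runs through the planes containing $Z_t$. As these lines are skew, row operations and linear changes $(x_t,y_t)\mapsto p_t\in\CC^2$ bring the columns to the form
\[
\binom{p_1}{0},\qquad\binom{0}{p_2},\qquad\binom{p_t}{A_tp_t}\quad(t\ge3),
\]
with $2\times2$ matrices $A_t$ and $A_3=1$. The minors on columns $1,2,t$ are, up to sign, the entries of $p_2\det(p_1,p_t)$ and $p_1\det(p_2,A_tp_t)$. So all multiples of $\det(p_1,p_t)$ and $\det(p_2,A_tp_t)$, for $t\ge3$, vanish in $\bar R_\gamma$.

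The pairs $\{1,t\}$ with $t\ge3$ and the pair $\{2,3\}$ form a connected graph on $T$. Modulo the corresponding determinants, any two monomials of multidegree $\gamma$ with the same image under $p_t\mapsto p$ are therefore equal. Thus $\bar R_\gamma$ is a quotient of the space of binary forms of degree $|\gamma|$ in $p$, modulo the multiples of the quadrics $\det(p,A_tp)$ for $t\in T\setminus\{1,2,3\}$. The roots of such a quadric correspond to the transversals of $Z_1,Z_2,Z_3,Z_t$. By (G3) each quadric is nonzero and no two have a common root. This gives the three bounds.
\end{proof}

The same count gives $I=\IC$. With Lemma~\ref{lem:gp}, this is another proof of \cite[Theorem 1.1]{BDGRS}.

By Proposition~\ref{prop:basis}, a monomial of profile $\gamma$ expands modulo $I$ in basis elements of profile at most $\gamma$. We write $\equiv$ for this expansion with the basic terms left out. Let $\epsilon_i$ be the $i$-th unit vector. Then
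\begin{align}
u_iy^\beta&\equiv\sum_{\beta'\le\beta}\lambda_{\beta'}e_{\beta'}&&\text{with }\lambda_\beta\ne0,&&\text{if }i\in\supp\beta,\label{eq:a}\\
y_iy^\beta&\equiv\sum_{\beta'\le\beta+\epsilon_i}\lambda_{\beta'}e_{\beta'}&&\text{with }\lambda_\beta\ne0,&&\text{if }i\notin\supp\beta.\label{eq:b}
\end{align}
To see that $\lambda_\beta\neq0$, divide the full expansion by $y^\beta$ and restrict it to $\GG_{\supp\beta}$. Only the terms $y^\beta$ and $e_\beta$ survive on the right, and the left side is not constant by \eqref{eq:sep}.

\begin{lemma}\label{lem:rewrite}
Let $i\in\supp\gamma$. Modulo $I$, every monomial of profile $\gamma$ is a linear combination of monomials of profile at most $\gamma$, each of which is basic, or contains only $y$-variables, or has the form $u_iy^\beta$ with $i\in\supp\beta$. The non-basic ones are thus at most $u_iy^\gamma$.
\end{lemma}

\begin{proof}
It is enough to express each $e_\beta$ with $\beta\le\gamma$ in this way. If $i\in\supp\beta$, use \eqref{eq:a} and induction on $\beta$. Otherwise use \eqref{eq:b} and induction on $\beta$: there each $\beta'\ne\beta$ either has $i$ in its support or is smaller than $\beta$.
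\end{proof}

\section{Gr\"obner Bases for Reverse Lexicographic Orders}\label{sec:revlex}

Every GRevLex order satisfies $x_iz_i<y_i^2$, which in our notation reads $u_i<y_i$. This property alone determines the shape of the initial ideal.

\begin{proposition}\label{prop:standard}
Suppose that $u_i<y_i$ for all $i$. Fix a multidegree $d$, and let $p\in\supp d$ be the camera with the least $y_p$. The standard monomials of multidegree $d$ are the basic ones and the monomials
\[
e'_\beta=\min(e_\beta,\ y_py^\beta),\qquad\beta\le d.
\]
\end{proposition}

\begin{proof}
If $p\in\supp\beta$, then $e_\beta\le u_py^\beta<y_py^\beta$ and so $e'_\beta=e_\beta$. Hence every $e'_\beta$ has profile at most $d$. By the choice of $p$,
\begin{equation}\label{eq:small}
e'_\beta\le y^\gamma\qquad\text{whenever }\beta\le\gamma\le d\text{ and }\beta\ne\gamma.
\end{equation}
We claim that, modulo $I$ and basic monomials, $e_\beta$ is a combination of monomials $e'_{\beta'}\le e'_\beta$. This is clear if $e'_\beta=e_\beta$. Otherwise solve \eqref{eq:b} with $i=p$ for $e_\beta$. Every other $\beta'$ occurring there satisfies $e'_{\beta'}\le y_py^\beta=e'_\beta$ by \eqref{eq:small}. It also has $p$ in its support or is smaller than $\beta$, so the claim follows by induction.

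A non-basic monomial $\nu$ of profile $\gamma$ expands in basic monomials and monomials $e_\beta$ with $\beta\le\gamma$. We have $e'_\beta\le\nu$, by \eqref{eq:small} if $\beta\ne\gamma$ and because $e_\gamma\le\nu$ if $\beta=\gamma$. By the claim and Lemma~\ref{lem:basic}, $\nu$ is a leading monomial of $I_d$ unless it is one of the $e'_\beta$. So all standard monomials are in our list. By Proposition~\ref{prop:basis} the list has at most $\dim(R/I)_d$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revlex}]
Lemma~\ref{lem:gp} lets us apply Proposition~\ref{prop:standard}. A monomial with at least six active cameras has a nonstandard divisor involving six of them. A nonstandard monomial with at most five active cameras stays nonstandard when we delete all inactive cameras other than $p$. So the minimal generators of $\ini(I)$ involve at most six cameras.

For the ordering by rows we have $u_i<y_j$ for all $i,j$, so $e'_\beta=e_\beta$. Then camera $p$ need not be kept, and every monomial with five active cameras is nonstandard. Hence five cameras suffice.

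For the ordering $x_1>y_1>z_1>x_2>\cdots$ of the variables of $R$, our notation gives $y_i<y_j$ and $y_i<u_j$ whenever $i<j$. The monomial $z_1y_2y_3y_4y_5y_6$ is nonstandard. Its divisor $y_2\cdots y_6$ is one of the $e'_\beta$ in its own multidegree, and its other proper divisors are basic. So it is a minimal generator.
\end{proof}

\section{Universal Gr\"obner Bases for Generic Cameras}\label{sec:generic}

This section contains the proof of Theorem~\ref{thm:generic}. Until the final specialization, the entries of the cameras are algebraically independent over $\mathbb Q$. Renaming coordinates preserves this. General position is a constructible condition over $\mathbb Q$ and is dense by Lemma~\ref{lem:gp}. So it holds for these cameras, and on a nonempty Zariski open set.

The $T$-relations span a module $M_T$ over the polynomial ring of the cameras outside $T$. This module is the part of degree one in each camera of $T$ of the ideal it generates. So it has reduced Gr\"obner bases, and only finitely many. We prove the following statement by descending induction on $k$. The case $k=0$ concerns $I$.

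\begin{proposition}\label{prop:main}
For $0\le k\le5$ there is a constant $N_k$ such that, for every $m$, every $T$ with $|T|=k$ and every monomial order, each element of the reduced Gr\"obner basis of $M_T$ involves at most $N_k$ cameras.
\end{proposition}

The idea is to exchange a camera occurring in a relation for several cameras whose variables are smaller.

\subsection{Two Lemmas on Relations}

\begin{lemma}\label{lem:shape}
Let $|T|\le4$. Let $F$ be a $T$-relation with no monomial divisible by the leading monomial of a $T$-relation that involves at most ten cameras. Then every monomial of $F$ has at most five active cameras and has the form $y^\gamma$ or $e_\gamma$.
\end{lemma}

\begin{proof}
Let $\nu\ne y^\gamma$ be a non-basic monomial of profile $\gamma$ that is not one of the $e_\beta$. Write $e_\gamma=u_iy^\gamma$, so that $u_iy^\gamma\le\nu$. By Lemmas~\ref{lem:rewrite} and~\ref{lem:basic}, $\nu$ is the leading monomial of an element of $I_\gamma$. A product of six distinct $y_i$ is also a leading monomial in its own multidegree. Indeed, the determinant of the six linear forms $y_iZ_i-z_iY_i$ lies in $I$, and it contains that product by (G1). This is a focal determinant as in \cite{AST}.

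Consequently, apart from the $e_\beta$ and the $y^\gamma$ with five active cameras, each non-basic monomial is divisible by $\ini(f)$ for some $f\in I$ involving at most six cameras. Suppose that such a monomial occurs in $F$. Multiply $f$ by the variables of this monomial that belong to cameras of $T$ not involved in $f$, and put $z_t=0$ for $t\in T$. We obtain a $T$-relation that contradicts the hypothesis. So the lemma holds for the non-basic monomials of $F$, and by Lemma~\ref{lem:basic} it holds for the basic ones as well.
\end{proof}

For $S\subset[m]$, let $\mathbb Q_S$ be the field generated by the entries of the cameras in $S$. If $S\supset T$, the $T$-relations involving only cameras of $S$ are those of $\mathcal C_S$, and their span is defined over $\mathbb Q_S$. A permutation $\pi$ of the cameras acts simultaneously on the variables and on the field $\mathbb Q_{[m]}$. It takes $T$-relations over this field to $\pi(T)$-relations. In particular, an element of a reduced Gr\"obner basis that involves only $S$ has coefficients in $\mathbb Q_S$, and its degree is bounded in terms of $|S|$ alone.

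\begin{lemma}[Exchange]\label{lem:exchange}
Let $T\subset\Omega\subset[m]$ with $|T|\le4$, and let $\bs=(s_1,\dots,s_a)$ be distinct cameras outside $\Omega$. Let $r_{\bs}$ be a $(T\cup\bs)$-relation of total degree $e$ that involves only $\Omega\cup\bs$ and has coefficients in $\mathbb Q_{\Omega\cup\bs}$. Let $J_1\ni s_1,\dots,J_a\ni s_a$ be disjoint sets of cameras outside $\Omega$, each of size $n>a\dim B_{e-1}$.

For $\bt\in J_1\times\dots\times J_a$, let $r_{\bt}$ be obtained from $r_{\bs}$ by replacing $\bs$ with $\bt$ in the variables and the coefficients. Then there are scalars $\lambda_{\bt}$ such that
\[
r_{\bs}-\sum_{\bt\ne\bs}\lambda_{\bt}r_{\bt},
\]
homogenized to degree one in each camera of $J_1\cup\dots\cup J_a$, is a $T$-relation.
\end{lemma}

\begin{proof}
On $\GG_T$ we have $r_{\bt}=\sum_bZ_{t_b}g_{\bt,b}$ with $g_{\bt,b}\in B_{e-1}$. Hence
\[
\frac{r_{\bt}}{Z_{t_1}\cdots Z_{t_a}}=\sum_{b=1}^a\frac{g_{\bt,b}}{\prod_{b'\ne b}Z_{t_{b'}}}.
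\]
At most $an^{a-1}$ denominators occur on the right. So these $n^a$ fractions lie in a space of dimension at most $an^{a-1}\dim B_{e-1}<n^a$. They are linearly dependent over $\CC$, and hence over $\mathbb Q_{[m]}$. The permutations of the sets $J_b$ act transitively on the tuples $\bt$ and carry dependences to dependences. So some dependence has a nonzero coefficient at $\bs$.
\end{proof}

\subsection{Bounding the Number of Cameras}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $k=5$, the module $M_T$ is generated by monomials involving only $T$, so $N_5=5$ works. Let $k\le4$ and assume that $N_{k+1}$ exists. Let $F$ belong to the reduced Gr\"obner basis of $M_T$, with multidegree $d$ and leading monomial $\mu$. After discarding the other cameras we may assume that $F$ involves all $m$ cameras, and we must bound $m$. Since the basis is reduced,
\begin{equation}\label{eq:reduced}
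\begin{gathered}
\text{no monomial of $F$ is divisible by the leading monomial}\\
\text{of a $T$-relation involving fewer than $m$ cameras.}
\end{gathered}
\end{equation}
We may assume that $m>10$, so that Lemma~\ref{lem:shape} applies to $F$.

\medskip
\emph{Step 1: the number of cameras $l$ with $d_l\ge2$ is bounded.}
By induction, the reduced Gr\"obner bases of the modules $M_{T\cup\{l\}}$ have bounded degree. Fix a constant $n$ that is large enough for Lemma~\ref{lem:exchange}, with $a=1$, to apply to all their elements. We may assume that $m>N_{k+1}+n$. We show that if $d_l\ge2$, then fewer than $N_{k+1}+n+5$ cameras $j$ satisfy $y_j<y_l$.

Suppose otherwise. Note that $l\notin T$. The form $F$ is not divisible by $z_l$, because the quotient would be a $T$-relation. By Lemma~\ref{lem:shape}, $F$ has degree at most one in $x_l$. Hence
\[
F|_{z_l=0}=y_l^{d_l-1}F'
\]
for a nonzero $(T\cup\{l\})$-relation $F'$. Let $\theta=y_l^{d_l-1}\ini(F')$, which is a monomial of $F$. Choose $r_l$ in the reduced Gr\"obner basis of $M_{T\cup\{l\}}$ such that $\ini(r_l)$ divides $\ini(F')$. There is a set $J$ of $n-1$ cameras $j$ with $y_j<y_l$ that are neither involved in $r_l$ nor active in $\theta$. Lemma~\ref{lem:exchange} gives a $T$-relation
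\[
\rho=y_l\Bigl(r_l-\sum_{j\in J}\lambda_jr_j\Bigr).
\]
Put $\theta'=y_l\ini(r_l)$. A monomial $y_l\nu$ of $r_l$ gives the monomial $y_ly_j\nu<\theta'$ of $y_lr_j$. A monomial $x_l\nu$ of $r_l$ gives $y_lx_j\nu$, which may exceed $\theta'$. Let $\gamma$ be its profile. We rewrite it using Lemma~\ref{lem:rewrite} with $i=l$, and then put $z_t=0$ for $t\in T$. This replaces it by basic monomials and by monomials that are at most
\[
u_ly^\gamma\le x_ly_j\nu<x_ly_l\nu\le\theta'.
\]
All these monomials have degree at most one in $(x_l,y_l)$, while $\theta'$ has degree two. So the rewritten $T$-relation still contains $\theta'$, and by Lemma~\ref{lem:basic} this is its leading monomial. In $R$ this monomial is $y_l\ini(r_l)\prod_{j\in J}z_j$. It divides $\theta$ and involves fewer than $m$ cameras, which contradicts \eqref{eq:reduced}.

\medskip
\emph{Step 2: removing the remaining cameras.}
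Let $\Omega_5$ consist of $T$, the cameras with $d_l\ge2$, and the cameras active in $\mu$. Its size is bounded. Call $(\Omega,G)$ an \emph{$a$-reduction} if $\Omega\supset\Omega_5$, if $G$ is a $T$-relation of multidegree $d$ with $\ini(G)=\mu$, and if every monomial of $G$ has the following two properties:
\begin{itemize}
\item[(i)] it has at most $a$ active cameras outside $\Omega$;
\item[(ii)] it contains $x_l$ with $l\notin\Omega$ only if $l$ has the least $u_l$ among those cameras.
\end{itemize}
By Lemma~\ref{lem:shape}, $(\Omega_5,F)$ is a $5$-reduction. If $(\Omega,G)$ is a $0$-reduction, then $G$ is divisible by $z_l$ for every $l\notin\Omega$, so $\Omega=[m]$ by \eqref{eq:reduced}. It therefore suffices to turn an $a$-reduction $(\Omega,G)$ with $a\ge1$ into an $(a-1)$-reduction $(\Omega',G')$, with $|\Omega'|$ bounded in terms of $|\Omega|$. We may assume that at least $a$ cameras lie outside $\Omega$.

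Take a set of $a$ cameras outside $\Omega$, and list it as $\bs=(s_1,\dots,s_a)$ with $u_{s_1}$ least. Put $z_{s_1}=\dots=z_{s_a}=0$ in $G$. Since $d_l=1$ outside $\Omega$, what remains are the terms whose active cameras outside $\Omega$ are exactly those of $\bs$. Let $G_{\bs}$ be their sum, divided by $\prod_{l\notin\Omega\cup\bs}z_l$. By (ii), $G_{\bs}$ is a $(T\cup\bs)$-relation of the shape
\begin{equation}\label{eq:separable}
(x_{s_1}r'+y_{s_1}r'')\,y_{s_2}\cdots y_{s_a},\qquad r',r''\text{ involving only }\Omega.
\end{equation}
The relations of this shape span a module over the polynomial ring of $\Omega\setminus T$, defined over $\mathbb Q_{\Omega\cup\bs}$. Let $\{r_{\bs}\mid r\in\mathcal U\}$ be the union of its reduced Gr\"obner bases. By symmetry, $\{r_{\bt}\mid r\in\mathcal U\}$ is the corresponding set for any other tuple $\bt$ of $a$ distinct cameras outside $\Omega$. The size of $\mathcal U$ and the degrees of its members are bounded in terms of $|\Omega|$.

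The monomials occurring in $r'$ and $r''$ do not depend on the tuple. By \eqref{eq:separable}, the leading monomial therefore factors as
\begin{equation}\label{eq:factor}
\ini(r_{\bt})=w_r(t_1)\,y_{t_2}\cdots y_{t_a},\qquad w_r(j)=\max\bigl(x_j\ini(r'),\,y_j\ini(r'')\bigr),
\end{equation}
where an entry of the maximum is omitted if $r'$ or $r''$ is zero.

Fix $n$, depending only on $|\Omega|$, so that Lemma~\ref{lem:exchange} applies to all $r\in\mathcal U$. Form $\Omega'$ by adding to $\Omega$ the $an$ outside cameras with the least $y_j$ and, for each $r\in\mathcal U$, the $n$ outside cameras with the least $w_r(j)$. If there are fewer outside cameras, add all of them.

Suppose that $\bs$ is disjoint from $\Omega'$ and $G_{\bs}\ne0$. Division writes $G_{\bs}$ as a linear combination of products $\kappa r_{\bs}$, where $\kappa$ is a monomial in the cameras of $\Omega\setminus T$ and
\[
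\kappa\ini(r_{\bs})\le\ini(G_{\bs})<\mu.
\]
For each such $r$, choose disjoint sets $J_b\ni s_b$ of size $n$ whose other members lie in $\Omega'\setminus\Omega$. Take those of $J_1$ among the cameras with the least $w_r$, and those of $J_2,\dots,J_a$ among the cameras with the least $y_j$. By \eqref{eq:factor}, $\ini(r_{\bt})<\ini(r_{\bs})$ for all $\bt\ne\bs$ in $J_1\times\dots\times J_a$. Using Lemma~\ref{lem:exchange}, replace $\kappa r_{\bs}$ in $G$ by $\kappa\sum_{\bt\ne\bs}\lambda_{\bt}r_{\bt}$.

Doing this for all $\bs$ disjoint from $\Omega'$ gives a $T$-relation $G'$ of multidegree $d$. The new monomials are smaller than $\mu$, so $\ini(G')=\mu$. In a new monomial, the active cameras outside $\Omega'$ form a proper subset of $\bs$, and the only $x$-variable that can occur among them is $x_{s_1}$. An untouched monomial has at most $a-1$ active cameras outside $\Omega'$ and still satisfies (ii). So $(\Omega',G')$ is an $(a-1)$-reduction.
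\end{proof}

\subsection{A Relation in Sixteen Views}

For the lower bound we use the classical Gram determinant that tests whether five lines have a common transversal.

\begin{proposition}\label{prop:sixteen}
For $m=16$, some element of $\mathcal U_{\mathcal C}$ has multidegree $d=(2,2,2,2,1,\dots,1)$.
\end{proposition}

\begin{proof}
Give weight $0$ to every $z_i$, weight $1$ to $y_1,\dots,y_4$, weight $10$ to $y_5,\dots,y_{16}$ and weight $20$ to every $x_i$. Refine these weights to a monomial order. The forms of multidegree $d$ whose terms have weight at most $18$ are
\begin{equation}\label{eq:F16}
F=F_0+\sum_{l=5}^{16}y_lF_l,
\end{equation}
where $F_0,F_l\in\CC[y_1,\dots,y_4]$ have degree at most two in each variable. We show that, up to scaling, $I$ contains exactly one nonzero form of this kind, and that no variable divides it. This suffices. Indeed, some monomial multiple of a reduced Gr\"obner basis element has the same leading monomial as $F$. It has the shape \eqref{eq:F16}, so it is proportional to $F$.

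Put $\Lambda_i=Y_i-y_iZ_i$. For general $y_1,\dots,y_4$, the forms $\Lambda_1,\dots,\Lambda_4$ have two common zeros $p,p'$ on $\GG$. For $a,b\in B_1$, let $\Gamma(a,b)$ be the determinant of the matrix of Pl\"ucker pairings of $(\Lambda_1,\dots,\Lambda_4,a)$ with $(\Lambda_1,\dots,\Lambda_4,b)$. It has degree at most two in each $y_i$. The orthogonal complement of the $\Lambda_i$ is spanned by the isotropic vectors $p$ and $p'$. After scaling $p$ we therefore have
\[
\Gamma(a,b)=a(p)b(p')+a(p')b(p).
\]
Thus $r_l=\Gamma(Z_l,Z_l)$ is nonzero and vanishes on $\GG_{\{l\}}$. By (G3), the image of $\GG_{\{l\}}$ under $(y_1,\dots,y_4)$ is dense in an irreducible hypersurface of degree two in each variable. So $r_l$ is the equation of this hypersurface.

If $F\in I$, then $F_l$ vanishes on $\GG_{\{l\}}$, so $F_l=\lambda_lr_l$ with $\lambda_l\in\CC$. Put $\omega_l=Y_l\wedge Z_l\in\bigwedge^2B_1$. The values of $y_lr_l$ at $p$ and $p'$ are $\Gamma(Y_l,Z_l)\pm\omega_l(p,p')$. Hence $F\in I$ if and only if $F_0=-\sum_l\lambda_l\Gamma(Y_l,Z_l)$ and
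\begin{equation}\label{eq:wedge}
\Bigl(\sum_l\lambda_l\omega_l\Bigr)\wedge\Lambda_1\wedge\dots\wedge\Lambda_4=0\qquad\text{for all }y_1,\dots,y_4.
\end{equation}

Let $P_i=\langle Y_i,Z_i\rangle$. The products $\Lambda_1\wedge\dots\wedge\Lambda_4$ span the image $W$ of the map $P_1\otimes\dots\otimes P_4\to\bigwedge^4B_1$. Three general pencils of lines span $B_1$, as the pencils spanned by the coordinate lines $\{12,13\}$, $\{23,24\}$ and $\{14,34\}$ show. So $B_1=P_1\oplus P_2\oplus P_3$, and we may identify all $P_i$ with $\CC^2$ in such a way that $P_4$ is the diagonal. The three components of the map then antisymmetrize the fourth factor with the first, second and third. The kernel is $\operatorname{Sym}^4\CC^2$, and $\dim W=16-5=11$.

The vectors $Y\wedge Z$ of all pencils form an irreducible family, which spans the irreducible $\mathrm{SL}_4$-module $\bigwedge^2B_1$. Hence any eleven of $\omega_5,\dots,\omega_{16}$ give a basis of $W^*$. So \eqref{eq:wedge} has one nonzero solution up to scaling, and all its entries $\lambda_l$ are nonzero. As the $r_l$ are irreducible of multidegree $(2,2,2,2)$, no variable divides the resulting $F$.
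\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For algebraically independent entries, take $N=N_0$ from Proposition~\ref{prop:main}, and let $D$ be the largest degree in $\mathcal U_{\mathcal C}$ for $N$ cameras. Now fix $m$. Specialize the cameras to any arrangement in general position at which the coefficients of the finite set $\mathcal U_{\mathcal C}$ are defined. The specialized polynomials lie in the new ideal and keep their leading monomials. The Hilbert function does not change, by Proposition~\ref{prop:basis}. So for each order the reduced Gr\"obner basis specializes to the reduced Gr\"obner basis. This proves the upper bounds, and Proposition~\ref{prop:sixteen} gives the lower bounds.

Finally, the elements of a reduced Gr\"obner basis that involve only $\sigma$ form the reduced Gr\"obner basis for $\mathcal C_\sigma$ and the restricted order. Every order on the variables of $\sigma$ extends to $R$. This gives the displayed union.
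\end{proof}

\section{Universal Gr\"obner Bases for Special Cameras}\label{sec:special}

We now drop general position and prove Theorem~\ref{thm:special}.

\subsection{Non-Collinear Centers}

The plan is to choose image coordinates in which consecutive cameras satisfy a short relation on a quadric surface, and then to form a telescoping sum.

By Hirzebruch \cite{Hir}, every finite non-collinear subset of the complex projective plane spans a line containing exactly two or three of its points. Applying this to a general projection, we number the centers so that the line $c_1c_2$ contains at most one other center. Choose general coordinates for cameras $1$ and $2$. Then $Q=\GG_{\{1,2\}}$ is a smooth quadric surface in a linear space $\PP^3\subset\PP^5$.

For $i\ge3$, let $p_i\in Q$ be the transversal of $Z_1,Z_2$ through $c_i$. These points are distinct, since $p_i=p_j$ would force $c_1,c_2,c_i,c_j$ to be collinear. Restriction identifies $V_i$ with the space of linear forms on this $\PP^3$ that vanish at $p_i$. We may choose $X_i,Y_i,Z_i$ to be any basis of that space.

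\begin{lemma}\label{lem:conics}
There are smooth plane sections $K_3,\dots,K_m$ of $Q$ and points $q_i\in K_i$ such that:
\begin{enumerate}
\item $p_j\in K_i$ if and only if $j=i$;
\item $K_i\cap K_{i+1}$ consists of the two distinct points $q_i$ and $q_{i+1}$;
\item for $j\le i-2$, the conics $K_j$ and $K_i$ meet transversally at a point $o_{ji}$ that lies on none of the other conics.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction, requiring also that $q_i$ lies on no line of $Q$ through a point $p_j$. Start with a general $K_3$ through $p_3$ and a general $q_3\in K_3$. Given $K_3,\dots,K_i$, let $K_{i+1}$ be a general plane section through $p_{i+1}$ and $q_i$. These two points are the whole base locus of the pencil. So $K_{i+1}$ is smooth, and it avoids the other points $p_j$ and the points $o$ chosen earlier.

The plane of an earlier conic $K_j$ does not contain $p_{i+1}$, so the pencil cuts a pencil of lines on it. Hence $K_{i+1}$ meets $K_j$ in two distinct points, at least one of which is a general point of $K_j$. Call that point $q_{i+1}$ if $j=i$, and $o_{j,i+1}$ if $j<i$.
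\end{proof}

Let $Z_i$ define $K_i$, let $Y_i$ cut $K_i$ exactly in $p_i$ and $q_i$, and let $X_i$ complete a basis of $V_i$. As before we set $z_i=1$ within a fixed multidegree.

\begin{lemma}\label{lem:chain}
The linear combinations of $1,x_i,y_i$ $(i\ge3)$ and $y_iy_j$ $(3\le i<j)$ that vanish on $Q$ are spanned by polynomials
\[
b_i=y_iy_{i+1}+\lambda_ix_i+\lambda_i'x_{i+1}+(\text{affine linear in }y_i,y_{i+1}),\qquad3\le i<m,
\]
with $\lambda_i\lambda_i'\ne0$.
\end{lemma}

\begin{proof}
The quadric $Y_iY_{i+1}$ vanishes on $K_i\cap K_{i+1}$. So $Y_iY_{i+1}=UZ_{i+1}+U'Z_i$ on $Q$ for some linear forms $U,U'$. Evaluating at $p_i$ shows that $U\in V_i$. On $K_i$, both $Y_i$ and $Z_{i+1}$ have a simple zero at $q_i$, while $Y_{i+1}(q_i)\ne0$. Hence $U(q_i)\ne0$, so $U$ involves $X_i$. In the same way $U'$ lies in $V_{i+1}$ and involves $X_{i+1}$. This gives $b_i$.

Given any vanishing combination, subtract multiples of the $b_i$ to remove the terms $y_iy_{i+1}$. For $j\le i-2$, multiply by $Z_iZ_j$ and evaluate at $o_{ji}$. This point differs from $p_i,q_i,p_j,q_j$, so $Y_iY_j$ does not vanish there, and the coefficient of $y_iy_j$ is zero. The poles along the conics $K_i$ then show that all remaining coefficients are zero.
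\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}, part 1]
Refine the following weights to a monomial order:
\[
\begin{array}{c|ccccccc}
\text{variables}&z_1,\dots,z_m&y_3,\dots,y_m&x_3&x_m&x_4,\dots,x_{m-1}&y_1,y_2&x_1,x_2\\\hline
\text{weight}&0&3&7&8&9&10m&30m
\end{array}
\]
The multilinear monomials in cameras $3,\dots,m$ of weight at most $8$ are $1,y_i,y_iy_j,x_3$ and $x_m$. By Lemma~\ref{lem:chain}, they have exactly one nonzero combination that vanishes on $Q$, up to scaling. It is the sum $b=\sum_i\kappa_ib_i$ in which $x_4,\dots,x_{m-1}$ cancel. All $\kappa_i$ are nonzero, and $\ini(b)=x_m$. We show that
\[
\mu=y_1y_2\,z_3\cdots z_{m-1}\,x_m
\]
is a minimal generator of $\ini(I)$.

For $\omega\in B_1$, evaluate $\omega$ on the Pl\"ucker vector of the intersection of the planes $C_i^T\ell_i$ and $C_{i+1}^T\ell_{i+1}$. This gives a bilinear form $\omega^{(i)}$ in $\ell_i,\ell_{i+1}$. Its image in $B$ is $g_i\omega$, where $g_i\ne0$ is the linear form of the line $c_ic_{i+1}$. The products $V_iV_{i+1}$ span the $8$-dimensional space of quadrics of $\PP^3$ through $p_i$ and $p_{i+1}$, and this space contains the equation of $Q$. So the bilinear forms vanishing on $Q$ form a space of dimension $9-7=2$, with basis $Z_1^{(i)},Z_2^{(i)}$. Hence
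\[
b_i=\alpha_iZ_1^{(i)}+\alpha_i'Z_2^{(i)}.
\]
Both coefficients are nonzero, because $b_i$ has rank $3$ as a bilinear form, while $Z_1^{(i)}$ and $Z_2^{(i)}$ have rank at most $2$. For $t=1,2$ we have $y_tZ_t^{(i)}-z_tY_t^{(i)}\in I$. So $I$ contains a multilinear form $y_1y_2b+z_1y_2b'+y_1z_2b''$, and its leading monomial is $\mu$.

Suppose that a form $G\in I$ has leading monomial $\mu/v$ for a variable $v$. By the choice of weights, $vG$ contains neither $x_1$ nor $x_2$. The coefficient of $y_1y_2$ in $vG$ thus vanishes on $Q$ and has leading monomial $x_m$. It is therefore a nonzero multiple of $b$. Since $b$ contains every $y_iy_{i+1}$, its homogenization is divisible by none of $z_3,\dots,z_{m-1},x_m$. So $v$ is $y_1$ or $y_2$, and by symmetry we take $v=y_1$.

Putting $z_2=0$ in $G$ shows that $b$ vanishes on $\GG_{\{2\}}$. Since $K_3$ is smooth, $Z_2$ and $Z_3$ are skew. So $\GG_{\{2,3\}}$ is irreducible, and $Z_2,Z_3$ are the only lines whose forms vanish on it. Putting $z_3=0$ in $b$ removes every $b_i$ except $b_3$. It follows that $\alpha_3g_3Z_1Z_5\cdots Z_m$ vanishes on $\GG_{\{2,3\}}$. None of $Z_1,Z_5,\dots,Z_m$ equals $Z_2$ or $Z_3$. Neither does the line $c_3c_4$, because $c_3\notin Z_2$ and $p_4\notin K_3$. This is a contradiction.
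\end{proof}

\subsection{Collinear Centers}

We use the following results of Conca, De Negri and Gorla \cite[Section 1 and Theorem 4.1]{CDG}. Let $P$ be the ideal of the closed image of a projective space under a tuple of surjective linear maps to projective spaces. Then the multigraded generic initial ideal of $P$ is squarefree, and its minimal primes are the Borel-fixed primes given by the multidegree of $P$. In particular, none of them contains the last variable of a factor. Moreover, every multigraded ideal with the Hilbert series of $P$ is Cohen--Macaulay.

\begin{proof}[Proof of Theorem~\ref{thm:special}, part 2]
All forms in the spaces $V_i$ vanish at the point of $\GG$ given by the line through the centers. So the camera map factors through the projection $\GG\dashrightarrow\PP^4$ from that point, which is birational. Hence $I$ is the ideal of the closed image of $\PP^4$ under $m$ linear maps, and the results above apply.

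The quotient by the generic initial ideal is a polynomial ring in $z_1,\dots,z_m$ over a Stanley--Reisner ring of dimension $4$. Its $h$-polynomial therefore has degree at most $4$. For any monomial order, $R/\ini(I)$ is Cohen--Macaulay with the same $h$-polynomial, so it has regularity at most $4$. Thus $\ini(I)$ is generated in degree at most $5$.
\end{proof}

\end{document}
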